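# A short proof of the Millot–Sire–Wang theorem on the fractional Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millot, Sire and Wang proved that, for $s<1/2$, bounded-energy solutions of the fractional Allen–Cahn equation converge strongly to stationary nonlocal minimal surfaces. We give a short, self-contained proof of all eight conclusions of their theorem. One integration by parts shows that points of almost constant density lie near a hyperplane. A weighted count of cubes then bounds the size of the transition set, before any limit is taken. The proof uses no Marstrand theorem, defect measures, tangent cones or degenerate elliptic regularity theory.

## 1. Introduction

### 1.1. The theorem

Let $n\ge2$ and $0<s<1/2$, and let $\Omega\subset\mathbb R^n$ be bounded and open. Put $K(h)=\gamma|h|^{-n-2s}$, with $\gamma=\gamma_{n,s}$ chosen so that
$$Lw(x)=\int_{\mathbb R^n}(w(x)-w(y))K(x-y)\,dy$$
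is $(-\Delta)^s w$. Since $2s<1$, the integral converges absolutely if $w$ is bounded, and Lipschitz near $x$. If $w$ is only bounded, $Lw$ is the distribution $\psi\mapsto\int w\,L\psi$.

The potential $W$ satisfies the hypotheses of [MSW]:

- **(H1)** $W\in C^2(\mathbb R;[0,\infty))$.
- **(H2)** $\{W=0\}=\{\pm1\}$ and $W''(\pm1)>0$.
- **(H3)** $c_W^{-1}(|t|^{p-1}-1)\le |W'(t)|\le c_W(|t|^{p-1}+1)$ for some $p>1$ and $c_W>0$.

For an open set $U$, define
$$\mathcal E(w,U)=\frac14\iint_{\mathbb R^{2n}\setminus (U^c)^2}|w(x)-w(y)|^2K(x-y)\,dx\,dy,\qquad \mathcal E_\varepsilon(w,U)=\mathcal E(w,U)+\varepsilon^{-2s}\int_UW(w).$$
The fractional perimeter is given by $2\gamma P_{2s}(E,U)=\mathcal E(\chi_E-\chi_{E^c},U)$. Let $H^s_{00}(U)$ be the space of functions in $H^s(\mathbb R^n)$ that vanish outside $U$, and let $H^{-s}(U)$ be its dual. Write
$$\langle w,\psi\rangle=\frac12\iint(w(x)-w(y))(\psi(x)-\psi(y))K(x-y)\,dx\,dy.$$

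A *weak solution* of
$$Lv+\varepsilon^{-2s}W'(v)=0\quad\text{in }\Omega\tag{1}$$
is a function $v\in L^2_{\rm loc}(\mathbb R^n)\cap L^p(\Omega)$ with $\mathcal E(v,\Omega)<\infty$ such that $\langle v,\psi\rangle+\varepsilon^{-2s}\int_\Omega W'(v)\psi=0$ for all $\psi\in H^s_{00}(\Omega)\cap L^p(\Omega)$.

**Theorem 1.** *Let $\varepsilon_k\downarrow0$, and let $v_k$ be weak solutions of (1) with $\varepsilon=\varepsilon_k$ and $\sup_k\mathcal E_{\varepsilon_k}(v_k,\Omega)<\infty$. Suppose that the exterior data $g_k=v_k|_{\Omega^c}$ are bounded in $L^\infty$ and converge in $L^1_{\rm loc}(\Omega^c)$ to a function $g$ with $|g|=1$ a.e.*

*Then there are a subsequence and a set $E_*$ with $P_{2s}(E_*,\Omega)<\infty$ such that the following hold for $v_*=\chi_{E_*}-\chi_{E_*^c}$ and every smooth open set $U\Subset\Omega$.*

**(i)** *$v_k\to v_*$ in $L^2_{\rm loc}(\mathbb R^n)$, and in $H^{s'}_{\rm loc}(\Omega)$ for every $s'<1/2$.*

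**(ii)** *$E_*\cap\Omega$ is open.*

**(iii)** *$\frac{d}{dt}\big|_{t=0}P_{2s}(\Phi_t(E_*),\Omega)=0$ for the flow $\Phi_t$ of every $X\in C^1_c(\Omega;\mathbb R^n)$.*

**(iv)** *$\mathcal E(v_k,U)\to2\gamma P_{2s}(E_*,U)$.*

**(v)** *$\int_UW(v_k)=O(\varepsilon_k^{\min(4s,\alpha)})$ for every $\alpha\in(0,1)$.*

**(vi)** *Strongly in $H^{-s}(U)$, and strongly in $L^{\bar p}(U)$ for $1\le\bar p<1/(2s)$,*
$$-\varepsilon_k^{-2s}W'(v_k(x))\to \tfrac12v_*(x)\int_{\mathbb R^n}|v_*(x)-v_*(y)|^2K(x-y)\,dy.$$

**(vii)** *$v_k\to v_*$ in $C^{1,\alpha}_{\rm loc}(\Omega\setminus\partial E_*)$ for every $\alpha<2s$.*

**(viii)** *Let $t\in(-1,1)$ and $r>0$, and let $\Gamma\subset\Omega$ be compact. Write $\mathscr T_r$ for the open $r$-neighbourhood. For large $k$,*
$$\{v_k=t\}\cap\Gamma\subset\mathscr T_r(\partial E_*\cap\Omega),\qquad \partial E_*\cap\Gamma\subset\mathscr T_r(\{v_k=t\}\cap\Omega).$$

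This contains the main theorem of Millot, Sire and Wang [MSW, Theorem 1.1]. There, (i) is stated for $s'<\min(2s,1/2)$, the $L^{\bar p}$ convergence in (vi) is weak, and (vii) holds for some unspecified $\alpha$.

### 1.2. Previous work

The proof in [MSW] has three stages.

1. Strong $H^s$ convergence is obtained from regularity theory for a degenerate boundary problem and from Marstrand's theorem, applied to a defect measure.
2. A theory of the limit problem is developed, including compactness, tangent cones and their symmetries.
3. Contradiction arguments transfer this theory back to $\varepsilon>0$. Quantitative stratification [CN, FMS] then bounds the transition set, and Triebel–Lizorkin embeddings give (i).

Gabard and Millot [GM] follow the same strategy for systems. Wang, Wei and Wu [WWW] prove the sharp bounds for the transition set and the potential energy. They use the compactness theorem of [MSW] and the Reifenberg theorems of Naber and Valtorta [NV]. For stable or finite-index solutions, strong convergence also follows from $BV$ estimates [CCS, CFS], but these rely on the second variation. I know of no earlier proof for arbitrary critical points that avoids the compactness and stratification theory above.

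### 1.3. What is new

We estimate the transition set of a single solution directly, and deduce all the convergence statements from that estimate.

- The key point is the elementary inequality $2s\Theta\le H+r\partial_r\Theta$ of Lemma 4. Here $\Theta$ is the monotone density and $H$ is the horizontal energy of the extension. It gives the nondegeneracy that earlier proofs obtain by compactness.
- The covering argument reduces to one inequality for a weighted count of cubes (Proposition 6).
- A single regularity lemma, uniform in $\varepsilon$, turns that count into the Sobolev, potential and $L^{\bar p}$ bounds by integration (Corollary 7).

Several ideas are borrowed. The monotonicity formula comes from [CRS, CC, MSW], and the use of convexity near the wells comes from [MSW]. Subtracting radial derivatives with different centres is classical [Lin, NV]. It is also used in [WW, Lemma 3.2], where the lower bound on the horizontal energy is obtained by blow-up. Integrating a regularity scale is an idea of Cheeger and Naber [CN], and our weight is an exponential-moment version of their count of bad scales.

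Apart from textbook real analysis, we use only the Riesz potential formula and the Caffarelli–Silvestre Poisson kernel. Both are stated below.

Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, treats the variant with a chemical potential. We do not recover the endpoint bounds of [WWW], or the separate results of [MSW] on arbitrary stationary sets.

## 2. Regularity, uniformly in $\varepsilon$

Let $b\ge2$ be a bound for all the $|g_k|$. By (H3), $W'(t)\ne0$ for $|t|>1$. Since $W\ge0=W(\pm1)$, it has the sign of $t$ there. The test function $\psi=(v_k-b)_+$ is admissible, and $\langle v_k,\psi\rangle\ge0$ because $\psi$ is a nondecreasing function of $v_k$. Hence $\int_\Omega W'(v_k)\psi\le0$, so $v_k\le b$. Likewise $v_k\ge-b$.

In Sections 2–4, $v$ is a weak solution of (1) with $|v|\le b$ and $\mathcal E_\varepsilon(v,\Omega)\le\Lambda$. Constants never depend on $v$ or $\varepsilon$. In Sections 2 and 3 they depend only on $n,s,W,b$, unless indicated.

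We need two facts about $L$. First, for $w\in L^\infty(\mathbb R^n)$ and $\zeta\in C_c^\infty(\mathbb R^n)$, we have in distributions
$$L(\zeta w)=\zeta Lw+G,\qquad G(x)=\int(\zeta(x)-\zeta(y))\,w(y)K(x-y)\,dy.\tag{2}$$
Since $2s<1$, we have $\|G\|_{L^1}+\|G\|_\infty\le C_\zeta\|w\|_\infty$.

Second, let $\phi$ be bounded and compactly supported, with $L\phi\in L^1\cap L^\infty$. The Fourier transform shows that $\phi\in H^{2s}\subset H^s$ and that $\phi=I*L\phi$, where $I(x)=c_{n,s}|x|^{2s-n}$ is the Riesz kernel [St, Chapter V.1]. Since $0<2s<1$, we have $\|I(\cdot+h)-I\|_{L^1}=C|h|^{2s}$. Thus
$$[\phi]_{C^{2s}}\le C\|L\phi\|_\infty.\tag{3}$$

In particular, (1)–(3) show that $v$ is continuous in $\Omega$. Fix $\tau\in(0,1)$ and $\kappa>0$ such that $W''\ge\kappa$ on the two intervals $[\pm1-\tau,\pm1+\tau]$. The *transition set* is
$$S=\{x\in\Omega:\ \big||v(x)|-1\big|\ge\tau\}.$$
Call a ball $B_r(x)\subset\Omega$ *good* if $r\le\varepsilon$ or $B_r(x)\cap S=\emptyset$. From now on, fix $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/4}$.

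**Lemma 2.** *Let $w\in L^\infty(\mathbb R^n)$ solve $Lw+cw=0$ in $B_1$, where $c$ is a bounded function with*
$$\sup|c|\le a\max(1,\inf c).\tag{4}$$
*Then $\phi=\zeta w$ satisfies $\|c\phi\|_\infty+[\phi]_{C^{2s}}\le C_a(\|\phi\|_\infty+\|G\|_\infty)$, with $G$ as in (2).*

*Proof.* By (2), $L\phi+c\phi=G$ in $\mathbb R^n$. By (3), it suffices to bound $c\phi$. Put $\lambda=\inf c$. If $\lambda\le1$, then $|c\phi|\le a|\phi|$.

If $\lambda>1$, test with $\psi=(\phi-\|G\|_\infty/\lambda)_+$. This gives $\int(c\phi-G)\psi\le0$. Since $c\phi>G$ wherever $\psi>0$, we get $\psi=0$. The same applies to $-\phi$, so $|c\phi|\le a\|G\|_\infty$. ∎

**Lemma 3.** *If $B_r(x)$ is good, then $\|v(x+r\,\cdot)\|_{C^{1,2s}(B_{1/16})}\le C$. Moreover,*
$$|Lv(x)|\le Cr^{-2s},\qquad |v(x+h)-v(x)|\le C\min(1,|h|/r)\quad\text{for }h\in\mathbb R^n.\tag{5}$$

*Proof.* Rescale to $B_r(x)=B_1$, which replaces $\varepsilon$ by $\varepsilon/r$. Then either $\varepsilon\ge1$, or $v(B_1)$ lies in one of the two intervals above, say the one around $1$.

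Both $v-1$ and the difference quotients of $v$ solve an equation $Lw+cw=0$, where $c$ is $\varepsilon^{-2s}$ times an average of $W''$. In the first case $|c|\le C$. In the second, $\kappa\varepsilon^{-2s}\le c\le C\varepsilon^{-2s}$. So (4) holds with $a=a(W,b)$. It remains true when a smaller ball is rescaled to unit size.

Lemma 2 with $w=v-1$ gives $|Lv|=|cw|\le C$ in $B_{1/4}$.

Now let $w=(v(\cdot+h)-v)/|h|$ with $0<|h|<1/2$. It solves its equation in $B_{1/2}$. Moving the difference quotient onto a test function gives
$$\Big|\int w\psi\Big|\le b\|\nabla\psi\|_{L^1}\qquad\text{for }\psi\in W^{1,1}(\mathbb R^n).\tag{6}$$
We claim that, whenever $B_t(y)\subset B_{1/2}$,
$$t^{2s}[w]_{C^{2s}(B_{t/4}(y))}\le C\Big(\sup_{B_t(y)}|w|+\frac1t\Big).\tag{7}$$

To see this, apply Lemma 2 to $\tilde w=w(y+t\,\cdot)$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and write
$$G(\xi)=\int(\zeta(\xi)-\zeta(\xi'))K(\xi-\xi')(\chi\tilde w)(\xi')\,d\xi'+\zeta(\xi)\int(1-\chi(\xi'))K(\xi-\xi')\tilde w(\xi')\,d\xi'.$$
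The first term is bounded by $C\sup_{B_1}|\tilde w|$. The second is bounded by $C/t$, by (6), because $(1-\chi)K(\xi-\cdot)$ is bounded in $W^{1,1}$ for $\xi\in B_{1/2}$. This proves (7).

Let $0<\mu<1/4$. Compare $w(y)$ with a smooth average of $w$ over $B_{\mu t}(y)$. By (6) and (7),
$$t|w(y)|\le C/\mu+C\mu^{2s}\,t\sup_{B_t(y)}|w|.$$
Take $t=t(y)=\frac12(\frac12-|y|)$, and put $M=\sup_{y\in B_{1/2}}t(y)|w(y)|$. This is finite because $h$ is fixed. Since $t(\cdot)\ge t(y)/2$ on $B_{t(y)}(y)$, we obtain $M\le C/\mu+C\mu^{2s}M$. A small fixed $\mu$ gives $M\le C$.

By (7) with $y=0$ and $t=1/4$, the function $w$ is bounded in $C^{2s}(B_{1/16})$ independently of $h$. Letting $h\to0$ gives the $C^{1,2s}$ bound. Together with $|v|\le b$, this gives the second estimate in (5). ∎

Small balls are always good. Hence $v\in C^1(\Omega)$, and (1) holds pointwise.

## 3. Two inequalities for the density

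Write $Y=(y,z)\in\mathbb R^n\times(0,\infty)$ and identify $x\in\mathbb R^n$ with $(x,0)$. Let $B_r^+(x)$ denote the upper half-ball. Set
$$P_z(h)=\frac{\sigma z^{2s}}{(|h|^2+z^2)^{(n+2s)/2}},\qquad u(y,z)=(P_z*v)(y),\qquad \omega=\frac{\gamma}{2s\sigma}z^{1-2s},$$
where $\sigma$ is chosen so that $\int P_z=1$. The kernel, and hence $u$, solves $\operatorname{div}(\omega\nabla u)=0$ [CS].

As $z\to0$, locally uniformly in $\Omega$,
$$\nabla_yu\to\nabla v,\qquad \omega u_z\to-Lv.\tag{8}$$
For the first limit, split $v$ into a $C^1_c$ function and a bounded function vanishing near the point considered. The second follows by dominated convergence from
$$\omega u_z(y,z)=\gamma\int\frac{|h|^2-\frac n{2s}z^2}{(|h|^2+z^2)^{(n+2s+2)/2}}\,(v(y+h)-v(y))\,dh.$$

The full gradient of the kernel has integral zero in $h$ and is bounded by $CP_z/z$. Also, $\int P_z(h)(|h|/z)^s\,dh$ is a finite constant. By Cauchy–Schwarz,
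$$|\nabla u(y,z)|^2\le Cz^{-2}\int P_z(h)\,(z/|h|)^s\,|v(y+h)-v(y)|^2\,dh.$$
Multiplying by $\omega$ and integrating in $z$ gives
$$\int_0^\infty\omega|\nabla u(y,z)|^2\,dz\le C\int|v(y+h)-v(y)|^2K(h)\,dh.\tag{9}$$

Put $e=\frac12\omega|\nabla u|^2$ and $F=\varepsilon^{-2s}W(v)$. For $x\in\Omega$ and $r<\operatorname{dist}(x,\partial\Omega)$, let $\varphi(Y)=\frac12(1-|Y-x|^2/r^2)_+$. Define the density, the radial energy and the horizontal energy by
$$\Theta(x,r)=r^{2s-n}\Big(\int_{B_r^+(x)}\varphi e\,dY+\int_{B_r(x)}\varphi F\,dy\Big),$$
$$R(x,r)=r^{2s-n-2}\int_{B_r^+(x)}\omega\,|(Y-x)\cdot\nabla u|^2,\qquad H(x,r)=r^{2s-n}\int_{B_r^+(x)}\omega\,|\nabla_yu|^2.$$
The function $\Theta$ is $C^1$ in $r$. By (9),
$$\Theta(x,r)\le Cr^{2s-n}\mathcal E_\varepsilon(v,B_r(x)).\tag{10}$$

**Lemma 4.** *We have $\ R\le r\partial_r\Theta\ $ and $\ 2s\Theta\le H+r\partial_r\Theta$.*

*Proof.* By scaling, take $x=0$ and $r=1$. In the unit half-ball, $\nabla\varphi=-Y$ and $\partial_r\varphi=|Y|^2$. Let $T=e\,\mathrm{Id}-\omega\nabla u\otimes\nabla u$ and $Z=(0,z)$. The equation for $u$ gives $\operatorname{div}T=(0,(1-2s)e/z)$. Therefore
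$$\operatorname{div}(TY)=(n-2s)e,\qquad \operatorname{div}(TZ)=\omega|\nabla_yu|^2-2se.$$

By (8), $ze\to0$ uniformly as $z\to0$. So the vertical component of $TZ$ tends to $0$, and that of $TY$ tends to $(Lv)\,y\cdot\nabla v=-y\cdot\nabla F$. Multiply each identity by $\varphi$, integrate by parts over $\{z>z_0\}$, and let $z_0\to0$.

The first identity gives
$$(n-2s)\int\varphi e=\int_{B_1^+}|Y|^2e-R+\int_{B_1}\varphi\,y\cdot\nabla F=\int_{B_1^+}|Y|^2e-R+\int_{B_1}(|y|^2-n\varphi)F.$$
This says that
$$\partial_r\Theta=R+2s\int_{B_1}\varphi F,\tag{11}$$
which proves the first inequality.

The second identity gives
$$\int\varphi\,(\omega|\nabla_yu|^2-2se)=\int_{B_1^+}\omega\Big(\tfrac12z^2|\nabla u|^2-zu_z\,Y\cdot\nabla u\Big)\ge-\tfrac12R,$$
because $zu_z\,Y\cdot\nabla u\le\frac12z^2u_z^2+\frac12(Y\cdot\nabla u)^2$. Thus $2s\int\varphi e\le H+R$. Add $2s\int\varphi F$ to both sides and use (11). ∎

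In particular, $\Theta$ is nondecreasing in $r$. It follows that there is $\eta=\eta(n,s,W,b)>0$ such that
$$\Theta(x,r)\ge\eta\qquad\text{if }x\in S\text{ and }\varepsilon\le r<\operatorname{dist}(x,\partial\Omega).\tag{12}$$
Indeed, $B_\varepsilon(x)$ is good, so (5) gives $\big||v|-1\big|\ge\tau/2$ on $B_{\varepsilon/C}(x)$. There $W(v)\ge1/C$. The potential term alone then gives $\Theta(x,\varepsilon)\ge\eta$.

## 4. The size of the transition set

Fix an open set $U\Subset\Omega$ and a radius $0<r_0\le\frac15\operatorname{dist}(U,\partial\Omega)$. Assume that $\varepsilon\le r_0$. Put
$$S'=\{x\in S:\operatorname{dist}(x,\partial\Omega)>4r_0\}.$$
By (10), $\Theta(x,4r_0)\le\Lambda':=Cr_0^{2s-n}\Lambda$ on $S'$. Constants $C$ may now also depend on $\Lambda,\Omega,r_0$ and the exponents in the statements.

**Lemma 5.** *Let $\varepsilon\le r\le r_0$ and $0<\delta\le s\eta/2$. Suppose that $A\subset S'$ has diameter at most $r$, and that*
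$$\Theta(x,4r)-\Theta(x,r)\le\delta\qquad\text{for all }x\in A.$$
*Then $A$ lies within distance $C_0\sqrt\delta\,r$ of a hyperplane, where $C_0=C_0(n,s,\eta)$.*

*Proof.* Fix $x_0\in A$. Put $D=B_{2r}^+(x_0)$, and consider the nonnegative symmetric matrix
$$M=r^{2s-n}\int_D\omega\,\nabla_yu\otimes\nabla_yu.$$
By the mean value theorem, $t\partial_t\Theta(x_0,t)\le2\delta$ for some $t\in(r,2r)$. Lemma 4 and (12) give
$$\operatorname{tr}M\ge H(x_0,t)\ge2s\eta-2\delta\ge s\eta.$$
So $M$ has a unit eigenvector $\nu$ with eigenvalue at least $s\eta/n$.

Similarly, for each $x\in A$ there is $t\in(3r,4r)$ with $R(x,t)\le t\partial_t\Theta(x,t)\le4\delta$. Since $D\subset B_t^+(x)$,
$$r^{2s-n}\int_D\omega\,|(Y-x)\cdot\nabla u|^2\le4^{n+3}\delta r^2.$$
Apply this at both $x$ and $x_0$, and use
$$(x-x_0)\cdot\nabla_yu=(Y-x_0)\cdot\nabla u-(Y-x)\cdot\nabla u.$$
We obtain
$$\frac{s\eta}n\,|(x-x_0)\cdot\nu|^2\le(x-x_0)\cdot M(x-x_0)\le4^{n+4}\delta r^2.\qquad∎$$

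For $x\in U$, define
$$\rho(x)=\max\big\{\varepsilon,\ \min\{r_0,\operatorname{dist}(x,S)\}\big\}.$$
The ball $B_{\rho(x)}(x)$ is always good.

**Proposition 6.** *For every $\alpha\in(0,1)$, we have $\int_U\rho^{-\alpha}\le C$.*

*Proof.* Let $N\ge4$ be an integer, to be chosen below. Put
$$\delta=\min\{s\eta/2,\ (C_0N)^{-2}\},\qquad r_j=N^{-j}r_0.$$
Tile $\mathbb R^n$ by half-open cubes of diameter $r_0$, and repeatedly divide each cube into $N^n$ equal children. Let $\mathcal Q_j$ be the family of cubes of diameter $r_j$ that meet $S'$. For $Q\in\mathcal Q_j$, put
$$\theta(Q)=\sup_{x\in Q\cap S'}\Theta(x,4r_j)\in[0,\Lambda'].$$

Suppose that $r_j\ge\varepsilon$ and $Q\in\mathcal Q_j$. By monotonicity, each child $Q'\in\mathcal Q_{j+1}$ of $Q$ has $\theta(Q')\le\theta(Q)$. Call $Q'$ *heavy* if $\theta(Q')>\theta(Q)-\delta$. A heavy child contains a point $x\in S'$ with
$$\Theta(x,r_j)\ge\Theta(x,4r_{j+1})>\theta(Q)-\delta\ge\Theta(x,4r_j)-\delta.$$
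By Lemma 5, all these points lie within distance $r_j/N$ of one hyperplane. The heavy children therefore lie within distance $2r_j/N$ of it. Comparing volumes, there are at most $C_1N^{n-1}$ of them, where $C_1$ depends only on $n$.

Give each cube the weight $N^{\theta(Q)/\delta}$. There are at most $N^n$ children that are not heavy, and each has at most $1/N$ times the weight of $Q$. Hence
$$\sum_{Q'\in\mathcal Q_{j+1},\ Q'\subset Q}N^{\theta(Q')/\delta}\le(C_1+1)N^{n-1}\,N^{\theta(Q)/\delta}.$$
All weights are at least $1$. Iterating, we find that whenever $r_j\ge\varepsilon$,
$$\#\mathcal Q_j\le\#\mathcal Q_0\;N^{\Lambda'/\delta}\big((C_1+1)N^{n-1}\big)^j.$$

If $x\in U$ and $\rho(x)<r_j$, then $r_j>\varepsilon$ and $\operatorname{dist}(x,S')<r_j$. So, for every $j\ge0$,
$$|\{x\in U:\rho(x)<r_j\}|\le C_N\Big(\frac{C_1+1}N\Big)^j.$$
Now fix $N$ so large that $(C_1+1)N^{\alpha-1}\le1/2$. Then
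$$\int_U\rho^{-\alpha}\le r_0^{-\alpha}|U|+\sum_{j\ge0}r_{j+1}^{-\alpha}\,|\{\rho<r_j\}|\le C+C\sum_{j\ge0}2^{-j}.\qquad∎$$

Write $D_{s'}w(x)=\int_{\mathbb R^n}|w(x+h)-w(x)|^2\,|h|^{-n-2s'}\,dh$.

**Corollary 7.** *For $0<s'<1/2$, $\ 1\le\bar p<1/(2s)$ and $0<\alpha<1$,*
$$\int_UD_{s'}v\le C,\qquad\int_U|Lv|^{\bar p}\le C,\qquad\int_UW(v)\le C\varepsilon^{\min(4s,\alpha)}.$$

*Proof.* In $U$ we have the pointwise bounds
$$D_{s'}v\le C\rho^{-2s'},\qquad|Lv|^{\bar p}\le C\rho^{-2s\bar p},\qquad W(v)\le C(\varepsilon/\rho)^{4s}.\tag{13}$$
The first two follow from (5) with $r=\rho(x)$. The third is trivial if $\rho(x)=\varepsilon$. Otherwise $x\notin S$, so $W(v)\le CW'(v)^2=C\varepsilon^{4s}|Lv|^2$ at $x$, and (5) applies again.

Since $\varepsilon\le\rho$, the exponent $4s$ in (13) may be lowered to $\min(4s,\alpha)$. Now integrate and use Proposition 6. ∎

## 5. Proof of Theorem 1

Conclusion (v) is contained in Corollary 7. Taking $\alpha>2s$, we get
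$$\varepsilon_k^{-2s}W(v_k)\to0\quad\text{in }L^1_{\rm loc}(\Omega).\tag{14}$$
Let $S_k,\rho_k,\Theta_k$ be the objects associated with $v_k$.

**Step 1: the limit set.** Pass to a subsequence such that $g_k\to g$ a.e., and such that the 1-Lipschitz functions $\min\{1,\operatorname{dist}(\cdot,S_k)\}$ converge uniformly on $\Omega$. Let $\Sigma\subset\Omega$ be the zero set of their limit. It is relatively closed. On $\Sigma\cap U$ we have $\rho_k\to0$, so Proposition 6 and Fatou's lemma give $|\Sigma|=0$.

Each point of $\Omega\setminus\Sigma$ is the centre of a fixed ball that misses $S_k$ for large $k$. By Lemma 3 and Arzelà–Ascoli, a further subsequence converges in $C^{1,\alpha}_{\rm loc}(\Omega\setminus\Sigma)$ for all $\alpha<2s$. The limit is continuous, and by (14) it takes only the values $\pm1$.

Let $E_*$ be the union of the open subset of $\Omega\setminus\Sigma$ where this limit is $1$ and the set $\{x\in\Omega^c:g(x)=1\}$. Then (ii) holds, and $\partial E_*\cap\Omega\subset\Sigma$. Moreover, $v_k\to v_*$ boundedly a.e., hence in $L^2_{\rm loc}(\mathbb R^n)$. Fatou's lemma gives $P_{2s}(E_*,\Omega)<\infty$.

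**Step 2: proof of (i), (iv) and (vi).** Let $0<s'<s''<1/2$. By Corollary 7 and Fatou's lemma, $\int_UD_{s''}(v_k-v_*)\le C$. Split the integral defining $D_{s'}$ at $|h|=t$, and use dominated convergence on $|h|>t$. This gives
$$\limsup_{k\to\infty}\int_UD_{s'}(v_k-v_*)\le Ct^{2(s''-s')}.$$
Letting $t\to0$ proves (i). The case $s'=s$ gives
$$\mathcal E(v_k-v_*,U)\to0.\tag{15}$$
Since $\mathcal E(\cdot,U)^{1/2}$ is a seminorm, (iv) follows.

For $x\in\Omega\setminus\Sigma$, estimate (5) and dominated convergence give
$$-\varepsilon_k^{-2s}W'(v_k(x))=Lv_k(x)\to\int(v_*(x)-v_*(y))K(x-y)\,dy.$$
This is the limit in (vi), because $v_*(x)-v_*(y)=\frac12v_*(x)|v_*(x)-v_*(y)|^2$. By Corollary 7, the sequence is bounded in $L^{\bar p}(U)$ for every $\bar p<1/(2s)$. By Vitali's theorem, it converges strongly in each of these spaces.

Finally, for $\psi$ in the dense subspace $C_c^\infty(U)$ of $H^s_{00}(U)$,
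$$\Big|\int(Lv_k-Lv_l)\psi\Big|=|\langle v_k-v_l,\psi\rangle|\le2\,\mathcal E(v_k-v_l,U)^{1/2}\,\mathcal E(\psi,U)^{1/2}.$$
By (15), $Lv_k$ is Cauchy in $H^{-s}(U)$. This proves (vi).

**Step 3: proof of (iii).** Choose $U\Subset\Omega$ containing the support of $X$. If $\mathcal E(w,\Omega)<\infty$, a change of variables gives
$$\mathcal E(w\circ\Phi_{-t},\Omega)=\frac14\iint_{\mathbb R^{2n}\setminus(\Omega^c)^2}|w(x)-w(y)|^2K(x-y)\,J_t(x,y)\,dx\,dy,$$
where
$$J_t(x,y)=\det D\Phi_t(x)\,\det D\Phi_t(y)\left(\frac{|x-y|}{|\Phi_t(x)-\Phi_t(y)|}\right)^{n+2s}.$$
Since $X\in C^1_c$, the derivative $\partial_tJ_t$ is bounded for $|t|\le1$. It vanishes on $(U^c)^2$. So the derivative
$$\delta\mathcal E(w)=\tfrac d{dt}\big|_{t=0}\mathcal E(w\circ\Phi_{-t},\Omega)$$
exists, and it is continuous in $w$ for the seminorm $\mathcal E(\cdot,U)^{1/2}$. By (15), $\delta\mathcal E(v_k)\to\delta\mathcal E(v_*)$.

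Fix $k$ and put $\psi_t=v_k\circ\Phi_{-t}-v_k\in C_c^1(\Omega)$. We have $|\psi_t|\le C_k|t|$ and $|\nabla\psi_t|\le C_k$. Therefore
$$\mathcal E(\psi_t,\Omega)\le C_k\int\min(t^2,|h|^2)K(h)\,dh=O(|t|^{2-2s})=o(t).$$
Expand $\mathcal E_{\varepsilon_k}(v_k+\psi_t,\Omega)$ around $v_k$. The linear term vanishes by (1), and the remainder is $\mathcal E(\psi_t,\Omega)+O(t^2)=o(t)$. Since $\int_\Omega W(v_k\circ\Phi_{-t})=\int_\Omega W(v_k)\det D\Phi_t$, we conclude that
$$\delta\mathcal E(v_k)+\varepsilon_k^{-2s}\int_\Omega W(v_k)\operatorname{div}X=0.\tag{16}$$
By (14), $\delta\mathcal E(v_*)=0$. This is (iii), because $\mathcal E(v_*\circ\Phi_{-t},\Omega)=2\gamma P_{2s}(\Phi_t(E_*),\Omega)$.

**Step 4: proof of (vii) and (viii).** Let $x\in\Sigma$, and choose $x_k\in S_k$ with $x_k\to x$. For small fixed $r$ and large $k$, (12) and (10) give
$$\eta\le\Theta_k(x_k,r)\le Cr^{2s-n}\mathcal E_{\varepsilon_k}(v_k,B_{2r}(x)).$$
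By (14) and (15), $\mathcal E(v_*,B_{2r}(x))\ge\eta r^{n-2s}/C$. If $v_*$ were a.e. constant near $x$, the left side would be $O(r^n)$ as $r\to0$, which is impossible.

Thus every ball centred on $\Sigma$ contains points of $\Omega\setminus\Sigma$ where $v_*=1$, and such points where $v_*=-1$. In particular, $\Sigma=\partial E_*\cap\Omega$, and (vii) follows from Step 1.

On the compact set $\Gamma\setminus\mathscr T_r(\Sigma)$ we have $|v_k|\to1$ uniformly. This gives the first inclusion in (viii).

For the second, cover $\Sigma\cap\Gamma$ by finitely many balls in $\Omega$, centred on $\Sigma$ and of radius less than $r/2$. Each contains a point where $v_k\to1$ and a point where $v_k\to-1$. By the intermediate value theorem, each meets $\{v_k=t\}$ for large $k$. This completes the proof of Theorem 1. ∎

## 6. Complement: a chemical potential

The same proof covers the inhomogeneous results [MSW, Theorems 5.1 and 7.7]. It also removes the hypothesis $\sup_k\|f_k\|_\infty<\infty$ from the second of them.

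**Theorem 8.** *Let $\Omega$ be smooth and $n/(1+2s)<q<n$. Let $f_k\in C^{0,1}(\Omega)$ satisfy $\sup_k\varepsilon_k^{2s}\|f_k\|_\infty<\infty$ and $f_k\rightharpoonup f_*$ in $W^{1,q}(\Omega)$. Then Theorem 1 holds for the equation $Lv_k+\varepsilon_k^{-2s}W'(v_k)=f_k$, with these changes:*

- *In (i), $s'<\min(2s,1/2)$.*
- *In (iii), the derivative equals $\gamma^{-1}\int_{E_*\cap\Omega}\operatorname{div}(f_*X)$.*
- *In (vi), the sequence is $f_k-\varepsilon_k^{-2s}W'(v_k)$, and the $L^{\bar p}$ convergence is weak.*
- *In (vii), the convergence is locally uniform. For $\alpha<2s$, it holds in $C^{0,\alpha}_{\rm loc}$ if $f_k$ is bounded in $L^\infty$, and in $C^{1,\alpha}_{\rm loc}$ if $f_k$ is bounded in $C^{0,1}$.*

*Proof.* Write $f=f_k$. Put $m=nq/(n-q)>n/(2s)>2$ and $\beta=2s-n/m=1+2s-n/q>0$. By the Sobolev embedding, $\|f\|_{L^m}\le C$. By (H3), we can enlarge $b$ so that $|W'(t)|>\sup_k\varepsilon_k^{2s}\|f_k\|_\infty$ for $|t|>b$. Then $|v_k|\le b$ as before.

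*Regularity.* Rescale a good ball $B_r(x)$ to $B_1$. The source becomes $\tilde f=r^{2s}f(x+r\,\cdot)$. In the proof of Lemma 3, its only effect is to add to $G$ the cutoff times $\tilde f$, or times a rescaled difference quotient of $\tilde f$. That proof therefore gives a $C^{2s}$ bound depending on $\|\tilde f\|_\infty$, and a $C^{1,2s}$ bound depending on $\|\tilde f\|_{C^{0,1}}$. In particular $v\in C^1(\Omega)$. For $r=\varepsilon$ the $C^{2s}$ bound is uniform, so we still have $\Theta(x,\varepsilon)\ge\eta$ on $S'$.

On every good ball, $\|\tilde f\|_{L^m(B_1)}\le Cr^\beta\le C$. Let $\phi=\zeta(v\mp1)$, according to the well. In the case $\lambda>1$ of Lemma 2, test with $|\phi|^{m-2}\phi$ instead. This gives $\lambda\|\phi\|_{L^m}\le\|G+\zeta\tilde f\|_{L^m}$. Thus, in both cases, $c\phi$ and $L\phi$ are bounded in $L^2\cap L^m$. So $\phi$ is bounded in $H^{2s}$. It is also bounded in $C^\beta$, since $\|I(\cdot+h)-I\|_{L^{m/(m-1)}}=C|h|^\beta$.

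It follows that (13) holds for $s'\le2s$, with each left side replaced by its average over $B_{\rho(x)/8}(x)$.

*Monotonicity.* In unscaled form, the right side of (11) gains the term
$$r^{2s-n}\int\varphi f\,(y-x)\cdot\nabla v\,dy=-r^{2s-n}\int v\operatorname{div}\big(\varphi f\,(y-x)\big)\,dy.$$
By Hölder's inequality, its absolute value is at most $Cr^\beta$. For a suitable $C'$, the function $\tilde\Theta=\Theta+C'r^\beta$ therefore satisfies
$$R\le r\partial_r\tilde\Theta,\qquad2s\Theta\le H+r\partial_r\tilde\Theta.$$
Choose $r_0$ with $C'(4r_0)^\beta\le\eta/2$. Then $\Theta(x,r)\ge\eta/2$ for $x\in S'$ and $\varepsilon\le r\le4r_0$. Lemma 5 and Proposition 6 now follow as written, with $\eta/2$ in place of $\eta$, and with $\tilde\Theta$ in the hypothesis of Lemma 5 and in the definition of $\theta(Q)$.

Since $\rho$ is 1-Lipschitz, $|x-y|<\rho(y)/9$ implies $y\in B_{\rho(x)/8}(x)$. For $\psi\ge0$ and $U'\Subset U$, Fubini's theorem then gives
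$$\int_{U'}\psi\le C_{U'}\int_U\rho(x)^{-n}\int_{B_{\rho(x)/8}(x)}\psi(y)\,dy\,dx.$$
So the averaged form of (13) gives Corollary 7 on $U'$, for $s'<\min(2s,1/2)$.

*The limit.* In Step 1, use the Hölder bounds just obtained.

In Step 2, replace the pointwise convergence of $Lv_k$ by its convergence to $Lv_*$ in distributions. The distribution $Lv_*$ is given in $\Omega$ by the same integral, which converges absolutely in $L^1(\Omega)$ because $P_{2s}(E_*,\Omega)<\infty$. The $L^{\bar p}$ bounds then give weak convergence.

In Step 3, the linear term is now $\int f_k\psi_t$. The right side of (16) becomes $\int v_k\operatorname{div}(f_kX)$, which tends to $2\int_{E_*\cap\Omega}\operatorname{div}(f_*X)$.

Step 4 is unchanged, with $\eta/2$ in place of $\eta$. ∎

## References

[CC] X. Cabré, E. Cinti, *Sharp energy estimates for nonlinear fractional diffusion equations*, Calc. Var. Partial Differential Equations 49 (2014), 233–269.

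[CCS] X. Cabré, E. Cinti, J. Serra, *Stable solutions to the fractional Allen–Cahn equation in the nonlocal perimeter regime*, Amer. J. Math. 147 (2025), 957–1024.

[CFS] M. Caselli, E. Florit-Simon, J. Serra, *Yau's conjecture for nonlocal minimal surfaces*, arXiv:2306.07100.

[CN] J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013), 965–990.

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010), 1111–1144.

[CS] L. Caffarelli, L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007), 1245–1260.

[FMS] M. Focardi, A. Marchese, E. Spadaro, *Improved estimate of the singular set of Dir-minimizing Q-valued functions via an abstract regularity result*, J. Funct. Anal. 268 (2015), 3290–3325.

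[GM] T. Gabard, V. Millot, *Fractional multi-phase transitions and nonlocal minimal partitions*, arXiv:2506.20226.

[Lin] F.-H. Lin, *Gradient estimates and blow-up analysis for stationary harmonic maps*, Ann. of Math. 149 (1999), 785–829.

[MSW] V. Millot, Y. Sire, K. Wang, *Asymptotics for the fractional Allen–Cahn equation and stationary nonlocal minimal surfaces*, Arch. Ration. Mech. Anal. 231 (2019), 1129–1216. Theorem numbers refer to arXiv:1610.07194.

[NV] A. Naber, D. Valtorta, *Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps*, Ann. of Math. 185 (2017), 131–227.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[WW] K. Wang, Y. Wang, *Improvement of flatness for stationary nonlocal minimal surfaces*, arXiv:2612.16649.

[WWW] K. Wang, J. Wei, K. Wu, *Quantitative stratification for the fractional Allen–Cahn equation and stationary nonlocal minimal surface*, arXiv:2503.16829.
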